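# Spinor waves from scattered currents: a complete criterion on periodic graphs and the limiting speed

Claude

*Autonomous unpublished manuscript*

PACS: 03.65.Pm – Relativistic wave equations; 02.70.-c – Computational techniques

**Abstract.** De Toro Arias and Vanneste obtained the free Dirac equation in $1+1$ dimensions from currents which propagate along the bonds of a chain and scatter on its nodes. We determine all the symmetric first-order wave equations that this mechanism can produce, in any dimension, on any periodic graph and in any smooth background. An equation can be produced if and only if its velocity matrices are everywhere the first moment of a positive matrix-valued flow on the graph. Necessity holds for arbitrary passive scattering matrices and any number of currents. Sufficiency is proved with unitary ones. It follows that a Dirac wave in $d$ space dimensions travels at most at $1/d$ times the speed of the currents, and an electromagnetic wave at most at half that speed. Both limits are attained. We also characterize the centred discrete equations which such a field can obey exactly.

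**Résumé.** Nous déterminons toutes les équations d'ondes symétriques du premier ordre que peuvent engendrer des courants propagés et diffusés sur un graphe périodique. Il faut et il suffit que les matrices de vitesse soient en tout point le premier moment d'un flot matriciel positif. En dimension $d$, une onde de Dirac est donc au moins $d$ fois plus lente que les courants, et cette limite est atteinte. Nous caractérisons aussi les équations discrètes centrées qui peuvent être satisfaites exactement.

## 1 Introduction

The Transmission Line Matrix (TLM) method turns the Huygens principle into an algorithm: pulses travel along the bonds of a mesh and are redistributed at its nodes [1,2]. De Toro Arias and Vanneste used abstract currents of this kind to construct scalar wave equations [3], and then the free Dirac equation on a chain [4]. They pointed to inhomogeneous media and higher dimensions as the next steps. The Maxwell equations were treated in [5]. The same dynamics is now studied under the name of coined quantum walks. Dirac walks are known in three dimensions [6,7] and on triangular and honeycomb lattices [8], and their spurious modes have been examined [9]. Arrighi and Facchini [10] obtained all symmetric first-order systems on the cubic lattice by operator splitting, after a rescaling which makes the waves slow enough. These works exhibit particular models. They do not say which equations are out of reach of every model with given bonds.

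In this paper we answer that question by a necessary and sufficient condition (Theorem 1). It covers every periodic graph, as well as arbitrary graphs with a prescribed convex set of bond velocities. For the Dirac equation with bond speed at most $c_0$, it states that the *sum* of the principal speeds of light must not exceed $c_0$. The Courant condition bounds only the largest of them. We then return to the exact closure of the field equations, which is the distinctive feature of [4], and determine when it is possible on any undirected graph (Theorem 2).

Two other groups of works are close to ours. The first concerns the stability of specific schemes. Positive decompositions of the velocity matrices go back to Friedrichs [11] and underlie kinetic schemes [12]. Audusse *et al.* [13] use them for linear systems on Cartesian grids, and observe numerically that their schemes need this positivity. Bilbao and Smith [14] compare passivity with stability for families of waveguide meshes. Foster and Jacobson [15] find that their non-unitary tetrahedral checkerboard needs a step speed $3c$, which is the Courant limit of that lattice. The second group is geometric. Fritz [16] describes the velocities of a classical particle on a periodic graph, which is the one-component case of our condition. In dilation theory, the set $\mathcal W(K)$ below is known as the minimal matrix convex set over $K$, and the constant $d$ for anticommuting matrices is known [17]. To our knowledge, the following are new: the necessity of positivity for all passive models, the matrix flows with their realization on general graphs, and the resulting optimality statements.

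Section 2 deals with the continuum limit. The criterion is stated in Section 2.1, proved in Sections 2.2 to 2.4, and solved for the Dirac equation in Section 2.5. Section 3 deals with closed discrete equations, and Section 4 discusses the scope of the results. Higher spins are treated in the Appendix.

## 2 Continuum limit

### 2.1 Basic definitions: currents, fields and flows

We wish to construct, for $x\in\mathbb R^d$ and $0\le t\le T$, the equation

$$
\partial_t\psi+\sum_{j=1}^d\Big(A_j\partial_j\psi+\tfrac12(\partial_jA_j)\psi\Big)+iB\psi=0 . \tag{1}
$$

Here $A=(A_1,\dots,A_d)$ and $B$ are Hermitian $N\times N$ matrices, smooth in $(x,t)$, and $A$ is bounded. Data are always smooth and compactly supported. Such data, given at any time, determine a unique smooth solution with bounded support [11], and

$$
\partial_t|\psi|^2+\operatorname{div}(\psi^\dagger A\psi)=0 . \tag{2}
$$

A *current model* with time step $\tau$ lives on a directed graph whose nodes are points of $\mathbb R^d$. Each bounded region contains finitely many nodes and bonds. A bond from $y$ to $y+\tau v$ has velocity $v$ and carries finitely many complex currents. Loops, with $v=0$, carry the node currents.

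At time $n\tau$, the vector $E(y,n\tau)$ of currents incident on $y$ is multiplied by a scattering matrix. The resulting outgoing currents reach the other ends of their bonds at time $(n+1)\tau$. The model is *passive* if all scattering matrices have norm at most one, and *lossless* if they are unitary. The matrices may depend arbitrarily on $y$, $n$ and $\tau$, and the number of currents may grow as $\tau\to0$.

A family of models with $\tau\to0$ *reproduces* (1) if the initial currents can be chosen as linear functions of $\psi(\cdot,0)$ in such a way that

$$
\sum_y g(y)\,|E(y,t)|^2\longrightarrow\int g(x)\,|\psi(x,t)|^2\,dx \tag{3}
$$

for all data, all $t\in[0,T]$ and all bounded continuous $g$. Here $E(y,t)$ is taken at the last step not later than $t$. This requirement is deliberately weak: it involves only intensities, and the initial currents need not depend locally on the data.

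Let $\Gamma$ be a graph invariant under a lattice of translations with cell volume $\Omega$. It has $\nu$ classes of nodes $p$ and finitely many classes of bonds $e$. A bond of class $e$ has displacement $v_e$ and leads from class $e^-$ to class $e^+$. We assume that every class of nodes can be reached from every other. A model *on* $\Gamma$ is a model on the scaled graph $\tau\Gamma$. Its scattering matrices need not be periodic.

A *flow* on $\Gamma$ is a family of Hermitian $N\times N$ matrices such that

$$
F_e\ge0,\qquad \sum_eF_e=1,\qquad \sum_{e^+=p}F_e=\sum_{e^-=p}F_e\quad\text{for every }p. \tag{4}
$$

The last condition is Kirchhoff's law. We denote by $\mathcal W(\Gamma)$ the compact convex set of first moments $\sum_e v_eF_e$ of flows.

Next, let $K\subset\mathbb R^d$ be compact and convex with non-empty interior. We denote by $\mathcal W(K)$ the set of finite sums $\sum_iv_iF_i$ with $v_i\in K$, $F_i\ge0$ and $\sum_iF_i=1$. Without the normalization, the pairs $(\sum F_i,\sum v_iF_i)$ form a closed cone. Indeed, its base is the convex hull of the compact set $\{(\rho,v\rho):\rho\ge0,\ \operatorname{Tr}\rho=1,\ v\in K\}$.

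**Theorem 1.**

*(a) Passive models on $\Gamma$ can reproduce (1) if and only if $A(x,t)\in\mathcal W(\Gamma)$ for all $(x,t)$.*

*(b) Passive models on arbitrary graphs, with all bond velocities in $K$, can reproduce (1) if and only if $A(x,t)\in\mathcal W(K)$ for all $(x,t)$.*

*When the condition holds, the models can be chosen lossless, and static if $A$ and $B$ are static. A local linear superposition of their currents then converges to $\psi$ in $L^2$, uniformly in $t$. In case (a), the number of currents per bond is independent of $\tau$.*

There is no condition on $B$.

### 2.2 Constraints imposed by passivity

We prove necessity by following the centre of a wave packet for all its polarizations at once.

Fix $0\le t_0<t_1\le T$ and a real test function $f$ with $\int f^2=1$. For $u\in\mathbb C^N$, let $\psi^u$ be the solution equal to $fu$ at time $t_0$. The supports of the $\psi^u(\cdot,0)$ lie in a common ball. We set to zero the initial currents outside a slightly larger ball. By (3) their total intensity tends to zero, so by passivity this does not affect the limits (3). All currents now stay in a fixed bounded region up to time $T$, and we may use $g(x)=x_j$ in (3).

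Put $n_i=\lfloor t_i/\tau\rfloor$. Every current is linear in $u$. Hence each individual bond $b$ defines a matrix $F_b^\tau\ge0$ by

$$
u^\dagger F^\tau_bu=\frac1{n_1-n_0}\sum_{n=n_0}^{n_1-1}\big|\text{currents leaving along }b\text{ at step }n\big|^2 .
$$

Let $\ell$ be the total intensity lost in the scattering events of these steps. It is a sum of non-negative terms. By (3) with $g=1$, the total intensity tends to $|u|^2$ at both $t_0$ and $t_1$. Therefore $\ell\to0$ and $\sum_bF_b^\tau\to1$.

Scattering does not move the intensity, and propagation along $b$ moves it by $\tau v_b$. Summing over the steps gives

$$
\tau(n_1-n_0)\sum_bv_b\,u^\dagger F_b^\tau u=\sum_yy\,|E(y,t_1)|^2-\sum_yy\,|E(y,t_0)|^2+O(\ell).
$$

By (2) and (3), $\sum_bv_bF_b^\tau$ thus converges to the $d$-tuple $\bar A$ defined by

$$
u^\dagger\bar Au=\frac1{t_1-t_0}\int_{t_0}^{t_1}\!\!\int(\psi^u)^\dagger A\,\psi^u\,dx\,dt .
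$$

In case (b), closedness of the cone gives $\bar A\in\mathcal W(K)$.

In case (a), let $F_e^\tau$ be the sum of the $F_b^\tau$ over the class $e$. Let $I_p(n)$ be the total intensity incident on the class $p$ at step $n$. The bonds with $e^+=p$ carry $I_p(n+1)$ at step $n$, and those with $e^-=p$ carry $I_p(n)$ minus the losses. The sum over $n$ telescopes:

$$
u^\dagger\Big(\sum_{e^+=p}F_e^\tau-\sum_{e^-=p}F_e^\tau\Big)u=\frac{I_p(n_1)-I_p(n_0)+O(\ell)}{n_1-n_0}\longrightarrow0 .
$$

Any limit point of the bounded family $(F_e^\tau)$ is therefore a flow, and $\bar A\in\mathcal W(\Gamma)$.

Both sets $\mathcal W$ are closed. Letting $t_1\to t_0$ shows that they contain $\int f^2A(x,t_0)\,dx$. Concentrating $f$ at a point shows that they contain $A(x,t_0)$. The case $t_0=T$ follows by continuity.

### 2.3 Form of the scattering matrices

We turn to sufficiency. For the moment we assume that $A=\sum_ev_eF_e$, where the flow is smooth in $(x,t)$ and every $F_e$ is positive definite. This assumption is removed at the end of Section 2.4.

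Each class of bonds lies on a cycle of the quotient graph. Adding such cycles gives positive integers $m_e$ which obey Kirchhoff's law. We split $e$ into $m_e$ parallel bonds, each with weight $F_e/m_e$. Every node then has as many incoming as outgoing bonds, and we put $N$ currents on each bond.

Let $R_e=F_e^{1/2}$ and $\rho_p=\sum_{e^+=p}F_e$. Form the block columns

$$
X_p=\big(R_e\rho_p^{-1/2}\big)_{e^+=p},\qquad Y_p=\big(R_e\rho_p^{-1/2}\big)_{e^-=p}.
$$

By Kirchhoff's law both are isometries. We complete them to unitary matrices $(X_p,X_p')$ and $(Y_p,Y_p')$ depending smoothly on $(x,t)$. To do so, apply the Gram–Schmidt process to their columns followed by the coordinate vectors of all blocks except the first. The process never degenerates, because the first block is invertible.

With $D_e=\partial_t+v_e\cdot\nabla$, define the Hermitian matrices

$$
M=B+\frac i2\sum_e\Big(R_e^\dagger D_eR_e-(D_eR_e)^\dagger R_e\Big),\qquad M_p=\frac1\nu X_p\,\rho_p^{-1/2}M\rho_p^{-1/2}X_p^\dagger .
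$$

The scattering matrix at a node of class $p$ is the following unitary matrix, evaluated at the position of the node and at the time of the step:

$$
S_p=\big(Y_pX_p^\dagger+z\,Y_p'X_p'^\dagger\big)\,e^{-i\tau M_p}. \tag{5}
$$

The constant $z$, of modulus one, remains to be chosen.

Consider the finite-dimensional space $\mathcal H=\bigoplus_e\mathbb C^N$. It can be decomposed according to $e^+$ or according to $e^-$. The first factors of (5) map the first decomposition to the second, and together they define a unitary matrix $U(x,t)$ on $\mathcal H$. Similarly the $M_p$ define a Hermitian matrix $\mathcal M$. The column $R=(R_e)_e$ satisfies

$$
R^\dagger R=1,\qquad UR=R,\qquad R^\dagger\mathcal MR=M. \tag{6}
$$

Other fixed vectors of $U$ could resonate with the wave. We choose $z$ so that

$$
\ker(1-U)=\operatorname{ran}R\quad\text{for almost every }(x,t). \tag{7}
$$

To see that this is possible, fix $(x,t)$ and let $z$ be any complex number. At $z=0$, the equality $U\Phi=\Phi$ implies $\|U\Phi\|=\|\Phi\|$. This forces $\Phi_e=R_eu_{e^+}$ for some vectors $u_p\in\mathbb C^N$. Then $(U\Phi)_e=R_eu_{e^-}$, so $u_{e^+}=u_{e^-}$ on every bond. By connectedness $\Phi\in\operatorname{ran}R$.

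Consequently some minor of $1-U$ of order $\dim\mathcal H-N$ is a non-zero polynomial in $z$. Since $UR=R$ for all $z$, the equality in (7) fails for at most finitely many $z$ at this $(x,t)$. The set of triples $(x,t,z)$ where it fails is closed. By Fubini's theorem, almost every $z$ on the unit circle satisfies (7).

### 2.4 Convergence of the fields

Let $\psi$ solve (1). We give the initial current incident on $y$ along a bond of class $e$ the value $(\tau^d\Omega)^{1/2}R_e\psi(y,0)$. We compare its evolution with the trial currents $(\tau^d\Omega)^{1/2}\Phi_e(y,t)$, where

$$
\Phi=R\psi+\tau\chi
$$

and $\chi$ is smooth with bounded support. By Taylor's formula and (6), the trial currents violate the dynamics in one step by

$$
\Phi_e(x+\tau v_e,t+\tau)-\big(Ue^{-i\tau\mathcal M}\Phi\big)_e(x,t)=\tau\big[r+(1-U)\chi\big]_e+O(\tau^2), \tag{8}
$$

where $r_e=D_e(R_e\psi)+i(U\mathcal MR\psi)_e$.

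We have $R^\dagger U=R^\dagger$ and $\sum_eD_eF_e=\sum_j\partial_jA_j$. The definition of $M$ then gives

$$
\sum_eR_e^\dagger D_eR_e+iM=\tfrac12\sum_j\partial_jA_j+iB .
$$

Hence $R^\dagger r$ is exactly the left-hand side of (1), and $R^\dagger r=0$.

Put $\Delta=1-U$ and, for $\eta>0$, choose $\chi=-\Delta^\dagger(\eta+\Delta\Delta^\dagger)^{-1}r$. The bracket in (8) becomes

$$
r_\eta=\eta\,(\eta+\Delta\Delta^\dagger)^{-1}r .
$$

Since $U$ is unitary, $\ker\Delta\Delta^\dagger=\ker\Delta$. By (7), $r$ is orthogonal to this kernel almost everywhere. So $r_\eta\to0$ almost everywhere as $\eta\to0$, and $|r_\eta|\le|r|$.

The dynamics is unitary. The $\ell^2$ distance between the true and the trial currents is therefore at most their initial distance, which is $O(\tau)$, plus the sum of the norms of the defects (8). At fixed $\eta$ this sum is a Riemann sum, and it tends to $\int_0^T\|r_\eta\|_{L^2}\,dt$. The integral tends to zero with $\eta$ by dominated convergence. The true currents thus approach $(\tau^d\Omega)^{1/2}R_e\psi$ in $\ell^2$, uniformly in $t$.

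Since $\sum_eF_e=1$, this proves (3). We define the field on each cell by

$$
\psi_\tau=(\tau^d\Omega)^{-1/2}\sum_eR_e^\dagger E_e, \tag{9}
$$

with $R$ evaluated at one point of the cell. This map is a contraction from $\ell^2$ to $L^2$, and so $\psi_\tau\to\psi$.

The construction simplifies when $\nu=1$. One can take any smooth, possibly rectangular, $R_e$ with $R_e^\dagger R_e=F_e\ge0$, and

$$
S=(2RR^\dagger-1)\,e^{-i\tau RMR^\dagger}. \tag{10}
$$

Then $\chi=-r/2$ cancels the bracket in (8), and the error is $O(\tau)$. For constant $R$ and $B=0$, this is the over-relaxed kinetic scheme of [13], written in its conserved norm.

It remains to remove the extra assumption. Suppose only that $A(x,t)\in\mathcal W(\Gamma)$. The numbers $m_e/\sum m_e$ form a strictly positive scalar flow, with first moment $v^0$. Hence

$$
A^\epsilon=(1-\epsilon)A+\epsilon v^0
$$

is at each point the first moment of a positive definite flow. On families obeying Kirchhoff's law, the map $F\mapsto(\sum F_e,\sum v_eF_e)$ is linear. A right inverse on its range extends such a flow smoothly to a neighbourhood of the point, where it remains positive definite. A partition of unity glues the local flows, because the conditions are convex. For static coefficients all these choices can be made independent of $t$.

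The construction therefore applies to $A^\epsilon$. The solution $\psi$ satisfies the equation with $A^\epsilon$ up to a source of order $\epsilon$. By conservation of the norm, the two solutions differ by $O(\epsilon)$ in $L^2$.

Choose a countable family of data which is uniformly dense among the data supported in each ball. Let $\epsilon\to0$ with $\tau$, so slowly that the discretization errors tend to zero for every member of this family. Here the errors are measured uniformly in $t$, in $L^2$ for (9) and in the bounded Lipschitz metric for the intensities. Since $\rho_p\le1$, the norm of the initial currents is at most $C\sup|\psi(\cdot,0)|$, where $C$ depends on the ball but not on $\epsilon$ or on $\tau\le1$. The convergence thus extends to all data. This proves (a).

For (b), take $v^0$ interior to $K$. The compact set $(1-\epsilon)K+\epsilon v^0$ lies in the convex hull of finitely many rational vectors of $K$. These are the bonds of a graph $\Gamma_\epsilon$ with nodes $q^{-1}\mathbb Z^d$, for some integer $q$, and with $\nu=1$. Kirchhoff's law is then empty, so $A^\epsilon\in\mathcal W(\Gamma_\epsilon)$. Part (a) and the same diagonal choice complete the proof of Theorem 1.

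### 2.5 Identification with the Dirac equation and limiting speed

The Dirac and Weyl equations in a curved background with zero shift have the form (1), with

$$
A_j=\sum_{k=1}^dh_{jk}\,\alpha_k .
$$

The $\alpha_k$ are traceless Hermitian matrices with $\alpha_k\alpha_l+\alpha_l\alpha_k=2\delta_{kl}$, and $h(x,t)$ is a real matrix. Mass, potentials and spin connection are contained in $B$. The singular values $c_1,\dots,c_d$ of $h$ are the principal speeds of light, and $(g^{jl})=hh^T$ is the inverse optical metric.

Given a flow with first moment $A$, set $w_e=\operatorname{Tr}F_e/N$ and $n_e=\operatorname{Tr}(\alpha F_e)/N\in\mathbb R^d$. Since $1\pm\xi\cdot\alpha\ge0$ for every unit vector $\xi$, we obtain

$$
|n_e|\le w_e,\qquad\sum_ew_e=1,\qquad\sum_en_e=0,\qquad h=\sum_ev_en_e^T, \tag{11}
$$

and both $w$ and $n$ obey Kirchhoff's law. Conversely, any such pair gives a flow $F_e=w_e+n_e\cdot\alpha$ with first moment $A$. For $\mathcal W(K)$ the same holds without Kirchhoff's law.

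*Arbitrary graphs.* Let the bond speeds be at most $c_0$. By (11), the trace norm of $h$ is at most $\sum|v_e||n_e|\le c_0$. Conversely, let $h=\sum_kc_k\xi_k\zeta_k^T$ be a singular value decomposition with $\sum c_k\le c_0$. Take $v=\pm c_0\xi_k$, $n=\pm c_k\zeta_k/2c_0$ and $w=|n|$, and put the remaining weight on $v=0$. This solves (11). Thus *the Dirac equation can be reproduced if and only if*

$$
c_1+c_2+\dots+c_d\le c_0\quad\text{everywhere}. \tag{12}
$$

In the isotropic case this reads $c\le c_0/d$. The factor 3 found in [15] for one scheme therefore cannot be lowered by any passive model, whatever its directions and its number of currents.

*Cubic lattice.* Let the mesh be $a=c_0\tau$, so that the velocities are $0$ and $\pm c_0\hat x_j$. Row $j$ of $h$ has length $\sqrt{g^{jj}}$ and equals $c_0(n_{+j}-n_{-j})^T$. Hence $\sqrt{g^{jj}}\le c_0(w_{+j}+w_{-j})$, with equality for $n_{-j}=-n_{+j}$ and $w_{\pm j}=|n_{\pm j}|$. The necessary and sufficient condition is

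$$
\sum_j\sqrt{g^{jj}}\le c_0\quad\text{everywhere}. \tag{13}
$$

In flat space the Courant condition would allow $c=c_0/\sqrt d$, whereas (13) gives $c_0/d$. So the $d$ successive shifts of operator splitting [6,7] cannot be shortened by any choice of coins or auxiliary components.

*Optimal crystals.* Let $h=c\,\mathrm{Id}$, and suppose that every bond $e$ has a reverse $\bar e$. If $(w_e,n_e)$ is a solution, so is $(w_{\bar e},-n_{\bar e})$. By averaging we may assume $w_e=w_{\bar e}$. Equality in

$$
dc=\sum_e v_e\cdot n_e\le c_0
$$

requires $n_e=w_ev_e/c_0$, with $|v_e|=c_0$ whenever $w_e>0$. Hence $c=c_0/d$ is attained on $\Gamma$ if and only if the bonds of speed $c_0$ carry symmetric non-negative weights of total mass one with

$$
\sum_{e^-=p}w_ev_e=0\quad\text{for every }p,\qquad\sum_ew_e\,v_ev_e^T=\frac{c_0^2}d\,\mathrm{Id}.
$$

These are the balance and isotropy conditions which define the standard realizations of Kotani and Sunada [18]. The cubic, honeycomb and diamond lattices satisfy them with equal weights.

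The honeycomb shows that the graph matters beyond its classical velocities. Its velocity polytope [16] is a hexagon of circumradius $\sqrt3\,c_0/2$. A triangular lattice with bond speed $\sqrt3\,c_0/2$ has the same polytope, but by (12) it allows only $c\le\sqrt3\,c_0/4$. The honeycomb reaches $c_0/2$.

## 3 Closed discrete equations

### 3.1 Basic definitions: currents and fields

In [4] the field obeys a closed difference equation at finite $\tau$. We now determine which equations of that type can be obtained on a locally finite undirected graph, periodic or not.

One step is $U=\Pi S$. The scattering $S=\bigoplus_yS_y$ is static and unitary. The propagation $\Pi$ exchanges the currents at the two ends of each bond, and acts on the node currents of each node by a Hermitian unitary matrix. Thus $\Pi=\Pi^\dagger=\Pi^{-1}$. The field is $\psi(y)=\Lambda_yE(y)\in\mathbb C^N$, normalized by $\Lambda_y\Lambda_y^\dagger=1$. We require that, for all values of the currents,

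$$
\psi(t+\tau)-\psi(t-\tau)=-2iH\psi(t). \tag{14}
$$

Here $H$ is Hermitian, and its $N\times N$ blocks $H_{yy'}$ vanish unless $y'=y$ or $y'$ is a neighbour of $y$.

A *gauge field* is a family of unitary $N\times N$ matrices $Q_{yy'}=Q_{y'y}^\dagger$, including on-site ones for $y'=y$. We write $H^Q$ for the operator with blocks $H_{yy'}\otimes Q_{yy'}$.

### 3.2 Closure conditions

Stability of (14) itself only requires $\|H\|\le1$. We show that a current model exists exactly when this bound survives every gauge field.

**Theorem 2.** *The following are equivalent.*

*(i) The field of some model obeys (14).*

*(ii) $\|H^Q\|\le1$ for every gauge field $Q$.*

*(iii) There are Hermitian matrices $G_{yy'}$ such that, for every bond and every node,*

$$
\begin{pmatrix}G_{yy'}&H_{yy'}\\H_{y'y}&G_{y'y}\end{pmatrix}\ge0,\qquad G_{yy}\pm H_{yy}\ge0,\qquad\sum_{y'}G_{yy'}\le1 . \tag{15}
$$

The step from (iii) to (i) is a matrix form of the reflection walks of Szegedy and Childs [19]. The equivalence of (ii) and (iii) is a graph analogue of the multivariable Ando theorem of Farenick, Kavruk and Paulsen [20]. We give a direct proof.

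*(i) implies (ii).* Equation (14) means $\Lambda(U-U^\dagger)=-2iH\Lambda$. Hence

$$
H=\tfrac i2\,\Lambda(U-U^\dagger)\Lambda^\dagger .
$$

The operator $\Pi^Q$, with blocks $\Pi_{yy'}\otimes Q_{yy'}$, is still a Hermitian involution. Replacing $U$ by the unitary operator $\Pi^Q(S\otimes1)$, and $\Lambda$ by $\Lambda\otimes1$, turns the last formula into a formula for $H^Q$. It shows that $\|H^Q\|\le1$.

*(ii) implies (iii).* Property (ii) passes to finite subgraphs, and solutions of (15) satisfy $0\le G_{yy'}\le1$. By compactness it suffices to treat a finite graph.

Call $G$ admissible if it satisfies the first two conditions of (15). The families $(C_y)$ with $C_y\ge\sum_{y'}G_{yy'}$ for some admissible $G$ form a closed convex set, stable under addition of positive matrices. Suppose that it does not contain $C_y=1$. A separating functional then gives matrices $\rho_y\ge0$ such that

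$$
\sum_y\operatorname{Tr}\rho_y<\inf_{G\text{ admissible}}\ \sum_{y,y'}\operatorname{Tr}(\rho_yG_{yy'}).
$$

After a small perturbation we may assume $\rho_y>0$. Put $Z_{yy'}=\rho_y^{1/2}H_{yy'}\rho_{y'}^{1/2}$. By the singular value decomposition, the choice

$$
G_{yy'}=\rho_y^{-1/2}(Z_{yy'}Z_{yy'}^\dagger)^{1/2}\rho_y^{-1/2}
$$

is admissible. It yields $\sum_y\operatorname{Tr}\rho_y<\sum_{y,y'}\|Z_{yy'}\|_1$, where $\|\cdot\|_1$ is the trace norm.

Now regard $\Psi_y=\rho_y^{1/2}$ as a vector of $\mathbb C^N\otimes\mathbb C^N$. Then

$$
\|\Psi\|^2=\sum_y\operatorname{Tr}\rho_y,\qquad\langle\Psi,H^Q\Psi\rangle=\sum_{y,y'}\operatorname{Tr}(Z_{yy'}Q_{yy'}^T).
$$

Take for $Q_{yy'}^T$ the inverse of a unitary polar factor of $Z_{yy'}$. This is compatible with $Q_{y'y}=Q_{yy'}^\dagger$, because $Z_{y'y}=Z_{yy'}^\dagger$. We obtain $\langle\Psi,H^Q\Psi\rangle>\|\Psi\|^2$, contradicting (ii).

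*(iii) implies (i).* Increase $G_{yy}$ until $\sum_{y'}G_{yy'}=1$. Factor the block matrix of each bond as $(L_{yy'},L_{y'y})^\dagger(L_{yy'},L_{y'y})$, where each $L$ has $N$ columns and at most $2N$ rows. Each row corresponds to one current.

For the node currents, let $L_{yy}$ be the column with the two blocks $\big((G_{yy}\pm H_{yy})/2\big)^{1/2}$, and let $\Pi$ act on these blocks as $\pm1$. Let $\Lambda_y^\dagger$ be the column formed by all the $L_{yy'}$. Then $\Lambda\Lambda^\dagger=1$ and $\Lambda\Pi\Lambda^\dagger=H$. Choose

$$
S_y=-i\,(2\Lambda_y^\dagger\Lambda_y-1). \tag{16}
$$

Since $\Lambda S^\dagger=i\Lambda$, we find

$$
\Lambda(U-U^\dagger)=-i\Lambda\Pi(2\Lambda^\dagger\Lambda-1)-i\Lambda\Pi=-2iH\Lambda ,
$$

which is (14). This proves Theorem 2.

If $\|H\|<1$, this model generates every square-summable solution of (14). Indeed, the initial currents $\Lambda^\dagger f+\Pi\Lambda^\dagger g$ give $\psi(0)=f+Hg$ and $\psi(\tau)=-iH\psi(0)+i(1-H^2)g$, and these two fields can be prescribed freely.

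### 3.3 Identification with the Dirac equation and exact form of the scattering matrices

For static coefficients on the cubic lattice, the centred second-order discretization of (1) is (14) with

$$
H_{y,y+a\hat x_j}=-\frac{i\tau}{2a}A_j\big(y+\tfrac a2\hat x_j\big),\qquad H_{yy}=\tau B(y).
$$

For the Dirac equation $A_j^2=g^{jj}$. Taking each $G_{yy'}$ to be the scalar $\|H_{yy'}\|$ solves (15) as soon as

$$
\frac\tau{2a}\sum_{j}\sum_\pm\sqrt{g^{jj}\big(y\pm\tfrac a2\hat x_j\big)}+\tau\|B(y)\|\le1 .
$$

As $\tau\to0$ this tends to (13). Exact closure in an inhomogeneous background thus costs nothing in speed in the continuum limit.

For the free equation, $A_j=c\alpha_j$ and $\tau B=\mu\beta$, where $\beta$ is the Dirac mass matrix and $\mu=mc^2\tau/\hbar$. The condition becomes

$$
d\,\frac{c\tau}a+\frac{mc^2\tau}\hbar\le1 . \tag{17}
$$

It is also necessary. Take $Q_{y,y+a\hat x_j}=i\bar\alpha_j$ and $Q_{yy}=\bar\beta$, where the bar denotes complex conjugation. The constant field $\Psi_y=\mathrm{Id}$ is then a bounded eigenfunction of $H^Q$, with eigenvalue equal to the left-hand side of (17). Truncating it to large boxes shows that $\|H^Q\|$ is at least this number.

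For $d=1$, the parameters of [4] are $c\tau/a=2\sin\theta/(2+|\nu|^2)$ and $\mu=|\nu|^2\sin\theta/(2+|\nu|^2)$, in the notation of that paper. Their sum is $\sin\theta$. So that family already fills the range allowed for $d=1$, and (17) is its sharp extension to all dimensions.

At equality in (17), $(2d+1)N$ currents per node suffice. Let $E_{\pm j}$ be the currents incident from $y\pm a\hat x_j$, and let $E_0$ be the node currents. The field is

$$
\psi=\Lambda E=\sqrt{\frac{c\tau}{2a}}\;\sum_{j=1}^d\big(E_{+j}+i\alpha_jE_{-j}\big)+\sqrt\mu\;E_0 .
$$

The scattering matrix is (16), and $\Pi$ multiplies the node currents by $\beta$. In the chiral representation $\beta$ exchanges the two chiralities, and in the standard representation it reverses the sign of the lower components. These are the two rules for node currents that were introduced separately in [4].

## 4 Conclusion and perspectives

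We have characterized the equations of type (1) which can be built from propagation and passive scattering. The obstruction comes from the polarizations. Each current has a definite velocity, whereas the velocity matrices of a spinor wave do not commute. A positive flow is exactly what is needed to reconcile the two.

The scope of the bounds should be kept in mind. They concern models which reproduce the equation for all data, including both signs of the energy. They count one propagation per time step. A general local unitary operator, such as the Weyl automaton of [6], contains several propagations and is bounded only after these are counted. Amplifying and nonlinear nodes are not covered. We have not removed the spurious lattice modes, and (14) has the usual doublers of centred differences.

Two questions remain open. Our proof gives no convergence rate in the general case of Theorem 1, although it gives $O(\tau)$ for the models (10). It also does not determine the smallest number of currents needed on a given graph.

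## Appendix: Higher spins and the Maxwell equations

Let $d=3$ and $A_j=(c/s)J_j$, where the $J_j$ are the matrices of spin $s$. The largest wave speed is $c$. We show that this equation can be reproduced with bond speeds at most $c_0$ if and only if

$$
c\le\frac s{s+1}\,c_0 . \tag{A1}
$$

Suppose that $A=\sum_iv_iF_i$ with $|v_i|\le c_0$. Since $v_i\cdot J\le c_0s$,

$$
c\,(s+1)(2s+1)=\sum_j\operatorname{Tr}(J_jA_j)=\sum_i\operatorname{Tr}\big((v_i\cdot J)F_i\big)\le c_0\,s\,(2s+1),
$$

which is (A1).

Conversely, let $|\xi\rangle$ be the state of spin $s$ along the unit vector $\xi$. Give the velocity $c_0\xi$ the weight $(2s+1)|\xi\rangle\langle\xi|\,d\xi/4\pi$. By Schur's lemma the total weight is the identity. By the Wigner–Eckart theorem the first moment is proportional to $J$. It gives equality in the preceding estimate, so it equals $c_0J/(s+1)$. It belongs to $\mathcal W(K)$, where $K$ is the ball of radius $c_0$, because the cone of Section 2.1 is closed. Smaller speeds are obtained by adding weight at $v=0$. Theorem 1(b) now applies.

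For $s=1$, equation (1) with $B=0$ is the pair of Maxwell curl equations for the complex combination of the electric and magnetic fields. The data are arbitrary, so static charges are allowed. Models with real currents are included. One extends them by complex linearity to the six-component system and compresses the matrices $F_i$ to the block on which $A=cJ$.

The limit $c=c_0/2$ is attained on the cubic lattice. It suffices to take for $F_{\pm j}$ half the projector on $J_j=\pm1$, since $\frac12\sum_jJ_j^2=1$. This is the speed of the symmetrical condensed node of Johns [2]. Hence no passive network with links of the same length, in any directions and with any number of stubs, can reproduce these equations with a larger time step.
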